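\documentclass[11pt]{article}

\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jb}[1]{\langle#1\rangle}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}

\title{A short proof of global well-posedness\\ of defocusing cubic NLS in $M^{\infty,1}(\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
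We give a short, elementary proof of Klaus's theorem that the defocusing
cubic nonlinear Schr\"odinger equation on the line is globally well-posed in
the modulation space $M^{\infty,1}(\R)$.  The proof modifies Klaus's positive
conserved densities so that they measure energy instead of mass.  After
rescaling, the energy of an arbitrary datum in the relevant spatial windows
is small, and it stays small for the whole time required.  The argument
therefore never leaves the perturbative regime.  It uses the contraction
principle, Young's inequality and a linear Gronwall estimate, and needs no
spectral theory.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:main}

This paper is about solutions without spatial decay of the defocusing cubic
nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{eq:nls}
 iq_t=-q_{xx}+2|q|^2q,\qquad q(0)=q_0,\qquad x\in\R.
\end{equation}
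For decaying data, global solutions come from conservation laws.  The
classical ones are the mass and the energy,
\begin{equation}\label{eq:classical}
 \int_\R|q|^2\dd x,\qquad \int_\R\bigl(|q_x|^2+|q|^4\bigr)\dd x.
\end{equation}
The Lax pair of Zakharov and Shabat \cite{ZS1973} yields many more.  These
underlie the low-regularity bounds of \cite{KVZ2018,KT2018} and the sharp
well-posedness theorem in $H^s(\R)$ of \cite{HGV2024}.

For a datum such as $\cos x+\cos(\sqrt2\,x)$, both integrals in
\eqref{eq:classical} diverge and there is no period to integrate over.  The
modulation space $M^{\infty,1}(\R)$ contains such data, together with all of
$C_b^2(\R)$, and has a simple local theory.  Klaus \cite{Klaus2026} recently
proved that its local solutions are all global.  That proof develops a
large-data spectral theory for non-decaying potentials.  We show that one
additional cancellation in the conserved density makes this theory
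unnecessary.

\subsection*{Main result}
\addcontentsline{toc}{subsection}{Main result}

Fix an even function $0\le\varphi\in C_c^\infty((-2,2))$ whose integer
translates sum to one.  With $D=-i\partial_x$, put $\square_j=\varphi(D-j)$.
The space $M=M^{\infty,1}(\R)$ consists of the tempered distributions with
\[
 \norm f_M=\sum_{j\in\Z}\norm{\square_jf}_\infty<\infty.
\]
We call $q\in C(I;M)$ a mild solution on an interval $I\ni0$ if
\begin{equation}\label{eq:duhamel}
 q(t)=e^{it\partial_x^2}q_0
 -2i\int_0^te^{i(t-s)\partial_x^2}\bigl(|q|^2q\bigr)(s)\dd s,\qquad t\in I.
\end{equation}

\begin{theorem}[Global well-posedness; {\cite[Theorem~1.1]{Klaus2026}}]
\label{thm:main}
Equation \eqref{eq:nls} has exactly one mild solution
$q\in C(\R;M^{\infty,1}(\R))$ for each $q_0\in M^{\infty,1}(\R)$.  For each
$T>0$, the map $q_0\mapsto q$ is locally Lipschitz from $M^{\infty,1}$ to
$C([-T,T];M^{\infty,1})$.
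\end{theorem}

The proof is in Sections~\ref{sec:local}--\ref{sec:endpoint}.  It is
self-contained, and in particular quotes no statement from \cite{Klaus2026}.

\subsection*{Previous results}
\addcontentsline{toc}{subsection}{Previous results}

The local theory in modulation spaces is standard \cite{BGOR2007,BO2009}.
Global results for slowly decaying data are due to
Chaichenets--Hundertmark--Kunstmann--Pattakos \cite{CHKP2017},
Dodson--Soffer--Spencer \cite{DSS2021}, Schippa \cite{Schippa2022} and Klaus
\cite{Klaus2023}; all of them require a finite spatial integrability
exponent.  Without decay, Oh \cite{Oh2015} treated a class of limit periodic
data, and Klaus--Kunstmann \cite{KK2022} treated $H^1$ perturbations of
periodic data.

The closest work is \cite{Klaus2026}, which to our knowledge contains the
only earlier proof of Theorem~\ref{thm:main}.  We take four ideas from it:
\begin{itemize}[nosep]
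\item positive conserved densities that are sums of squares built from powers
of a Riccati solution, with currents containing no derivative of $q$
(Section~5 there);
\item integration of these densities over large moving windows;
\item linearization of the Riccati equation with errors that are summable
over frequency (Proposition~6.2 there);
\item a dilation by $\lambda$ combined with windows of length proportional to
$\lambda^{-2}$ (Section~10 there).
\end{itemize}
What is new here is a choice of densities for which the quantity to be
propagated is small.  This removes the need for the Green kernel, the
self-adjoint operator on $L^2(\R;\ell^2)$ and its uniformly local functional
calculus, the large-data coercivity theorem, the saturation of the densities,
and the differentiation of suprema.

Some of the underlying devices are older.  Taking differences in the spectral
parameter to improve frequency localization is due to
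Killip--Vi\c san--Zhang \cite{KVZ2018}.  Oh--Wang \cite{OW2020} reached
modulation norms through Galilean shifts of that parameter, and
\cite{Klaus2023} combines the two.  Conserved quantities that suppress low
frequencies are the usual route to equicontinuity; see
\cite{HKVZ2024,HGV2024}.  Rescaling until a smoothed energy is small is
familiar from the $I$-method \cite{CKSTT2002}.

\paragraph{The focusing equation.}
Like \cite{Klaus2026}, we treat only the defocusing sign.  For the other
sign, the squares in the density of Proposition~\ref{prop:law} come with
alternating signs.  In particular the square that represents $|q|^4$ is
subtracted, and the argument fails.

\paragraph{Recent related work.}
Kotani--Wang--Xu--Zhang \cite{KWXZ2026} use Sato--Segal--Wilson theory to
prove global well-posedness for both signs when the datum has five
derivatives in $M^{\infty,1}$.  Wang \cite{Wang2026} solves KdV globally for
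data with all derivatives bounded.  That argument also bounds the amplitude
through the energy on long intervals, but then proceeds by periodic
approximation and commuting flows.

\subsection*{Proof strategy}
\addcontentsline{toc}{subsection}{Proof strategy}

To reach time $T$, the rescaled datum $\lambda q_0(\lambda x)$ has to be
evolved for time $R=T\lambda^{-2}$.  A wave packet of unit frequency width
spreads over a distance $R$ in that time, so we work in windows of length
$R$.  Suppose for a moment that $q_0$ and $q_0'$ are bounded.  Then the
rescaled mass in a window is $O(R\lambda^2)=O(T)$, but the rescaled energy
is $O(R\lambda^4)=O(T\lambda^2)$.  Thus scaling makes the energy small,
though not the mass.  The densities of \cite{Klaus2026} are at the level of
the mass, which is why large-data estimates are needed there.

For rough data we replace the square root of the energy by
\begin{equation}\label{eq:N}
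 \cN_R(q)=K_R(q)+\norm q_{4,R}^2,\qquad
 K_R(q)=\sum_{j\in\Z}\jb j^{-1}\norm{\square_jq_x}_{2,R},
\end{equation}
where $\norm\cdot_{p,R}$ is the largest $L^p$ norm over windows of length
$R$.  Section~\ref{sec:windows} shows that $\cN_R$, when small, controls the
modulation norm, and that scaling makes it small for every $q_0\in M$.

To propagate $\cN_R$, let $g_z$ be the small solution of
$g_x+zg=q-\bar qg^2$.  For each frequency $n\in\Z$,
Section~\ref{sec:density} forms a conserved density
$\sum_{m\ge1}|S_{n,m}|^2$, where
\[
 S_{n,m}=\sum_{a=1}^4d_ag_{z_a}^m,\qquad z_a=a-in.
\]
As in \cite{Klaus2026}, we require $\sum d_a=\sum ad_a=0$, which localizes
the linear part of $S_{n,1}$ near frequency $n$.  The fourth height lets us
impose the further condition
\[
 \sum_ad_a/z_a=0.
\]
The linear part of $S_{n,1}$ then depends only on $q_x$, while
$S_{0,2}\approx q^2/4$.  So the first two squares reproduce the two terms of
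the energy.  Section~\ref{sec:coercivity} proves that the sum over $n$ of the
window norms of $(S_{n,m})_{m\ge1}$ is comparable to $\cN_R$.  Differentiating
the window gains a factor $R^{-1}$, and Section~\ref{sec:endpoint} obtains
\[
 \cN_R(q(t))\lesssim\cN_R(q(0))+\frac1R\int_0^t\cN_R(q(s))\dd s.
\]
This keeps $\cN_R$ small up to time $R$, as required.

\section{Modulation spaces and local well-posedness}\label{sec:local}

Implicit constants depend only on $\varphi$ unless a subscript says otherwise.
In particular, they never depend on $R$, $j$ or $n$.  We write
$\jb x=(1+x^2)^{1/2}$ and $\Gamma_\lambda f(x)=\lambda f(\lambda x)$.

Each $\square_j$ is convolution with a kernel whose $L^1$ norm does not depend
on $j$.  Let $I_j=[j-3,j+3]$, and fix $\psi\in C_c^\infty((-3,3))$ equal to one
on $[-2,2]$.  If a symbol $m$ is smooth on $I_j$, then
\begin{equation}\label{eq:kernel}
 m(D)\square_jf=k*\square_jf,\qquad
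 \widehat k=m\,\psi(\cdot-j),\qquad
 \norm k_{L^1}\lesssim\norm{\widehat k}_{H^1}\lesssim\norm m_{C^1(I_j)},
\end{equation}
by Cauchy--Schwarz and Plancherel.  The two results of this section are well
known \cite{BGOR2007,BO2009}; we include their short proofs.

\begin{lemma}[Basic properties of $M$]\label{lem:modulation}
The space $M$ is a Banach space with
$\norm f_\infty\le\norm f_M=\norm{\bar f}_M$, and $f=\sum_j\square_jf$ with
convergence in $M$.  For $\lambda>0$ and $t\in\R$,
\[
 \norm{fg}_M\lesssim\norm f_M\norm g_M,\qquad
 \norm{\Gamma_\lambda f}_M\lesssim\lambda(1+\lambda)\norm f_M,\qquad
 \norm{e^{it\partial_x^2}f}_M\lesssim\jb t\norm f_M.
\]
The group $e^{it\partial_x^2}$ is strongly continuous on $M$.
\end{lemma}

\begin{proof}
The series $\sum_j\square_jf$ converges uniformly to $f$.  This gives the
embedding in $L^\infty$ and, with Fatou's lemma, completeness.  Conjugation is
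an isometry because $\varphi$ is real and even.  A bounded function $u$ with
Fourier support in an interval of length $L$ satisfies
$\norm u_M\lesssim(1+L)\norm u_\infty$.  Apply this to $\square_jf$, to
$\square_jf\,\square_kg$ and to $\Gamma_\lambda\square_jf$, and sum.  This
proves the convergence in $M$ and the first two estimates.

Up to a translation and a constant phase, $e^{it\partial_x^2}$ has symbol
$e^{-it(\xi-j)^2}$, so \eqref{eq:kernel} gives the third estimate.  Finally,
$e^{-it\xi^2}\to1$ in $C^1(I_j)$ as $t\to0$ for each $j$, and strong continuity
follows by dominated convergence in $j$.
\end{proof}

We call $f$ \emph{smooth} if $\partial_x^kf\in M$ for all $k\ge0$.  Finite sums
of the $\square_jf$ are smooth, so smooth functions are dense in $M$.  A mild
solution is \emph{smooth} if $\partial_x^kq\in C(I;M)$ for all $k\ge0$.  By the
equation, it is then $C^\infty$ in $(t,x)$, and each of its derivatives is
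bounded on compact time intervals.

\begin{proposition}[Local theory]\label{prop:local}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item Each $q_0\in M$ has a unique maximal mild solution, and $\norm{q(t)}_M$
is unbounded near any finite endpoint of its lifespan.
\item If two mild solutions on $[-T,T]$ are bounded in $M$ by $A$, then
\[
 \norm{q-\tilde q}_{C([-T,T];M)}\lesssim_{A,T}\norm{q(0)-\tilde q(0)}_M.
\]
\item If $q_0$ is smooth, then so is its maximal solution.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:modulation}, $q\mapsto|q|^2q$ is Lipschitz on bounded subsets
of $M$.  Gronwall's inequality in \eqref{eq:duhamel} gives (ii) and uniqueness.
The contraction principle gives existence for a time depending only on
$\norm{q_0}_M$, and (i) follows.

The same argument applies in the algebra
$X_k=\{f:f,\partial_xf,\dots,\partial_x^kf\in M\}$.  For $k\ge1$,
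\[
 \norm{\partial_x^k(|q|^2q)}_M
 \lesssim_k\norm q_M^2\norm{\partial_x^kq}_M+\norm q_{X_{k-1}}^3.
\]
By Gronwall's inequality, the lifespan in $X_k$ therefore equals that in
$X_{k-1}$.  Induction on $k$ proves (iii).
\end{proof}

Lemma~\ref{lem:modulation} also shows that $\Gamma_\lambda$ is an isomorphism of
$M$, with inverse $\Gamma_{1/\lambda}$.  If $q$ is a mild solution, then so are
$\Gamma_\lambda q(\lambda^2t)$ and $\bar q(-t)$, as one sees from
\eqref{eq:duhamel}.

\section{Windows and the local energy}\label{sec:windows}

For $R\ge1$ let $w_R(x)=\sech(x/R)$, so that $|w_R'|\le w_R/R$.  For $p=2,4$
and bounded continuous $f$, scalar or $\ell^2$-valued, define
\[
 \norm f_{p,R}=\sup_{y\in\R}
 \Bigl(\int_\R w_R(x-y)|f(x)|^p\dd x\Bigr)^{1/p}
 \le(\pi R)^{1/p}\norm f_\infty.
\]
For scalar $f$ we have $\norm{f^2}_{2,R}=\norm f_{4,R}^2$.  These norms obey the
usual multiplier and Bernstein estimates, uniformly in $R$.

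\begin{lemma}[Window estimates]\label{lem:windows}
For $k\in L^1$ we have $\norm{k*f}_{p,R}\le\norm k_{L^1}\norm f_{p,R}$.
Moreover,
\begin{gather}
 \norm{m(D)\square_jf}_{p,R}\lesssim\norm m_{C^1(I_j)}\norm{\square_jf}_{p,R},
 \label{eq:multiplier}\\
 \norm{\square_jf}_\infty\lesssim\norm{\square_jf}_{4,R}
 \lesssim\norm{\square_jf}_{2,R}.\label{eq:bernstein}
\end{gather}
\end{lemma}

\begin{proof}
The norms are translation invariant, so the convolution bound is Minkowski's
inequality, and \eqref{eq:kernel} gives \eqref{eq:multiplier}.  Let
$u=\square_jf$.  By \eqref{eq:kernel} with $m=1$, we have
$|u|\le|\check\psi|*|u|$.  Since $\check\psi$ is Schwartz and $w_R\ge\sech1$ on
$[-1,1]$,
\[
 \norm u_\infty\lesssim\sup_y\int_{y-1}^{y+1}|u|\dd x\lesssim\norm u_{p,R},
 \qquad p=2,4.
\]
Together with $\norm u_{4,R}^2\le\norm u_\infty\norm u_{2,R}$, this gives
\eqref{eq:bernstein}.
\end{proof}

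Now define $K_R$ and $\cN_R$ by \eqref{eq:N}.  Since
$\norm{\square_jq_x}_\infty\lesssim\jb j\norm{\square_jq}_\infty$, the seminorm
$K_R$ satisfies
\begin{equation}\label{eq:K-upper}
 K_R(q)\lesssim R^{1/2}\norm q_M,\qquad K_R(q)\lesssim R^{1/2}\norm{q_x}_M.
\end{equation}
In particular, $\cN_R$ is finite and continuous on $M$.  It is also invariant
under conjugation.  The next lemma bounds the modulation norm by $\cN_R$, with
no mass term.

\begin{lemma}[Control of the modulation norm]\label{lem:control}
If $q\in M$ and $\cN_R(q)\le1$, then
\[
 \norm q_M\lesssim\sum_j\norm{\square_jq}_{4,R}\lesssim\cN_R(q)^{1/2}.
\]
\end{lemma}

\begin{proof}
The first inequality is \eqref{eq:bernstein}.  For $|j|\le3$ use
$\norm{\square_jq}_{4,R}\lesssim\norm q_{4,R}$.  For $|j|\ge4$,
\eqref{eq:bernstein} and \eqref{eq:multiplier} with $m=1/(i\xi)$ give
$\norm{\square_jq}_{4,R}\lesssim\jb j^{-1}\norm{\square_jq_x}_{2,R}$.  The sum
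is therefore $\lesssim\norm q_{4,R}+K_R(q)\le2\cN_R(q)^{1/2}$.
\end{proof}

Scaling makes $\cN_R$ small, even if the window grows as fast as the rescaled
time interval.

\begin{lemma}[Smallness after scaling]\label{lem:scaling}
For $q\in M$ and $T\ge1$, we have
$\cN_{T/\lambda^2}(\Gamma_\lambda q)\to0$ as $\lambda\downarrow0$.
\end{lemma}

\begin{proof}
Let $0<\lambda\le1$ and $R=T/\lambda^2$.  For smooth $f$ we have
$(\Gamma_\lambda f)_x=\lambda\Gamma_\lambda f_x$.  Apply the first bound in
\eqref{eq:K-upper} to $\Gamma_\lambda(q-f)$ and the second to
$\Gamma_\lambda f$.  With Lemma~\ref{lem:modulation} and
$\norm{\Gamma_\lambda q}_{4,R}^2\lesssim R^{1/2}\lambda^2\norm q_\infty^2$, this
gives
\[
 \cN_R(\Gamma_\lambda q)\lesssim
 T^{1/2}\bigl(\norm{q-f}_M+\lambda\norm{f_x}_M+\lambda\norm q_\infty^2\bigr).
\]
Let first $\lambda\to0$ and then $f\to q$ in $M$.
\end{proof}

\section{A positive density from four heights}\label{sec:density}

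This section constructs the conserved densities for small potentials.  For
$\Rea z\ge1$ put
\[
 \cR_zf(x)=(z+\partial_x)^{-1}f(x)=\int_0^\infty e^{-zs}f(x-s)\dd s.
\]
This operator has norm at most one for $\norm\cdot_\infty$ and for
$\norm\cdot_{p,R}$.  Let $q$ be smooth with $\norm q_\infty\le\frac14$.  The map
$g\mapsto\cR_z(q-\bar qg^2)$ preserves the ball
$\norm g_\infty\le2\norm q_\infty$ in $C_b(\R)$ and has Lipschitz constant at
most $\frac14$ there.  Its fixed point $g_z$ satisfies
\begin{equation}\label{eq:riccati}
 g_z=\cR_z(q-\bar qg_z^2),\qquad
 \partial_xg_z+zg_z=q-\bar qg_z^2,\qquad
 |g_z|\le2\norm q_\infty\le\tfrac12.
\end{equation}

Any two of these Riccati solutions give a local conservation law.

\begin{lemma}[Two-height identity]\label{lem:two-height}
Let $q$ be a smooth solution on $[0,t_1]$ with $|q|\le\frac14$.  Let
$\Rea z,\Rea\zeta\ge1$, and form $g=g_z$ and $h=g_\zeta$ from $q(t)$ at each
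time.  Then $g$ and $h$ are $C^\infty$ in $(t,x)$, and
\begin{equation}\label{eq:two-height}
 \partial_t\,\frac1{1-g\bar h}
 +i\,\partial_x\,\frac{z-\bar\zeta+\bar qg-q\bar h}{1-g\bar h}=0.
\end{equation}
\end{lemma}

\begin{proof}
We use the Zakharov--Shabat pair
\[
 U=\begin{pmatrix}z/2&\bar q\\q&-z/2\end{pmatrix},\qquad
 V=-i\begin{pmatrix}z^2/2-|q|^2&z\bar q+\bar q_x\\
                    zq-q_x&|q|^2-z^2/2\end{pmatrix}.
\]
The matrix $U_t-V_x+UV-VU$ has zero diagonal, and its other entries are
$q_t-iq_{xx}+2i|q|^2q$ and the conjugate of this.  Hence it vanishes.

For each fixed $t$, the Riccati equation shows that
\[
 \Phi^t(x)=\exp\Bigl(\int_0^x\bigl(\tfrac z2+\bar qg\bigr)(t,x')\dd x'\Bigr)
 \binom1{g(t,x)}
\]
solves $\Phi_x=U\Phi$.  It tends to zero as $x\to-\infty$, because
$\Rea(\frac z2+\bar qg)\ge\frac38$.  Define $F=(u,v)^T$ by $F_t=VF$ and
$F(0,\cdot)=\Phi^0$.  Then $F$ is $C^\infty$ and nowhere zero.  Since
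$(F_x-UF)_t=V(F_x-UF)$, we have $F_x=UF$ at all times.  Since $V$ is bounded,
$F(t,x)\to0$ as $x\to-\infty$.  The Wronskian of $F(t,\cdot)$ and $\Phi^t$ is
constant in $x$, as $U$ is traceless, and it tends to zero at $-\infty$.  So
$F(t,\cdot)$ is a nonzero multiple of $\Phi^t$.  Thus $u\ne0$, and $g=v/u$ is
$C^\infty$.

Let $(\alpha,\beta)^T$ be the corresponding vector for $\zeta$, so that
$h=\beta/\alpha$.  Put
$P=u\bar\alpha-v\bar\beta=u\bar\alpha(1-g\bar h)\ne0$.  The two linear systems
give
\begin{align*}
 P_x&=\tfrac12(z+\bar\zeta)(u\bar\alpha+v\bar\beta),\\
 P_t&=-i(z+\bar\zeta)\bigl[\tfrac12(z-\bar\zeta)(u\bar\alpha+v\bar\beta)
       +\bar qv\bar\alpha-qu\bar\beta\bigr];
\end{align*}
all terms containing $|q|^2$, $q_x$ or $\bar q_x$ cancel.  Dividing by $P$, we
find
\[
 \frac{P_x}P=(z+\bar\zeta)\Bigl[\frac1{1-g\bar h}-\frac12\Bigr],\qquad
 \frac{P_t}P=-i(z+\bar\zeta)
 \Bigl[\frac{z-\bar\zeta+\bar qg-q\bar h}{1-g\bar h}
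       -\frac{z-\bar\zeta}2\Bigr].
\]
Now \eqref{eq:two-height} is the identity
$\partial_t(P_x/P)=\partial_x(P_t/P)$.
\end{proof}

We combine four heights by a third difference.  Let
$(c_1,c_2,c_3,c_4)=(1,-3,3,-1)$, so that
\begin{equation}\label{eq:moments}
 \sum_ac_a=\sum_aac_a=0,\qquad
 \sigma(\xi):=\sum_a\frac{c_a}{a+i\xi}=\frac6{\prod_{a=1}^4(a+i\xi)}.
\end{equation}
For $n\in\Z$ and $a=1,\dots,4$ put
\[
 z_a=a-in,\qquad d_a=\frac{c_az_a}{\jb n},\qquad g_{n,a}=g_{z_a},
\]
and note that $|d_a|\le12$.  For $m\ge0$ define
\begin{equation}\label{eq:ST}
 S_{n,m}=\sum_ad_ag_{n,a}^m,\qquad T_{n,m}=\sum_aad_ag_{n,a}^m.
\end{equation}
By \eqref{eq:moments}, $S_{n,0}=0$.  We regard $S_n=(S_{n,m})_{m\ge1}$ and
$T_n=(T_{n,m})_{m\ge1}$ as $\ell^2$-valued functions.  They are bounded and
continuous, because $|g_{n,a}|\le\frac12$.

\begin{proposition}[Local conservation law]\label{prop:law}
If $q$ is a smooth solution on $[0,t_1]$ with $|q|\le\frac14$, then
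\begin{equation}\label{eq:law}
 (\partial_t+2n\partial_x)|S_n|^2+\partial_xJ_n=0,\qquad
 |J_n|\le2|S_n|\bigl(|S_n|+|T_n|\bigr),
\end{equation}
where $J_n=-2\Ima\sum_{m\ge1}(T_{n,m}+\bar qS_{n,m+1})\overline{S_{n,m}}$.
\end{proposition}

\begin{proof}
Use \eqref{eq:two-height} with $z=z_a$ and $\zeta=z_b$, so that
$z-\bar\zeta=a-b-2in$.  Multiply by $d_a\bar d_b$ and sum over $a$ and $b$.
Writing $g_a$ for $g_{n,a}$ and expanding the geometric series, we have
\[
 \sum_{a,b}\frac{d_a\bar d_b}{1-g_a\bar g_b}=\sum_{m\ge0}|S_{n,m}|^2=|S_n|^2,
 \qquad
 i\sum_{a,b}d_a\bar d_b\,\frac{(a+\bar qg_a)-(b+q\bar g_b)}{1-g_a\bar g_b}=J_n.
\]
This gives the identity.  The bound on $J_n$ is Cauchy--Schwarz in $m$.
\end{proof}

\section{Coercivity at small energy}\label{sec:coercivity}

We now compare the densities with the local energy.  Put
\[
 \cL_R(q)=\sum_{n\in\Z}\norm{S_n}_{2,R}.
\]

\begin{proposition}[Equivalence with the local energy]\label{prop:coercivity}
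There is $\delta\in(0,1]$ with the following property.  If $R\ge1$, $q$ is
smooth and $\cN_R(q)\le\delta$, then $\norm q_\infty\le\frac14$ and
\[
 \cN_R(q)\lesssim\cL_R(q)
 \le\sum_n\bigl(\norm{S_n}_{2,R}+\norm{T_n}_{2,R}\bigr)\lesssim\cN_R(q).
\]
\end{proposition}

\begin{proof}
Write $\cN,K,\cL$ for $\cN_R(q),K_R(q),\cL_R(q)$.  By Lemma~\ref{lem:control},
$\norm q_\infty\lesssim\delta^{1/2}$, so $\norm q_\infty\le\frac14$ for small
$\delta$.

\emph{Step 1: the quadratic errors are summable.}
By \eqref{eq:riccati},
$\norm{g_z}_{4,R}\le\norm{\cR_zq}_{4,R}+\frac18\norm{g_z}_{4,R}$.  The symbol
of $\cR_{z_a}$ is $(a+i(\xi-n))^{-1}$, so \eqref{eq:multiplier} gives
\[
 \gamma_n:=\max_a\norm{g_{n,a}}_{4,R}
 \lesssim\sum_j\jb{j-n}^{-1}\norm{\square_jq}_{4,R}.
\]
Young's inequality $\ell^2*\ell^1\subset\ell^2$ and Lemma~\ref{lem:control}
yield
\begin{equation}\label{eq:gamma}
 \sum_n\gamma_n^2\lesssim\cN.
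\end{equation}

\emph{Step 2: linearization.}
Since $z\cR_zq=q-\cR_zq_x$, equation \eqref{eq:riccati} reads
\begin{equation}\label{eq:expansion}
 zg_z=q-\cR_zq_x-z\cR_z(\bar qg_z^2).
\end{equation}
Insert this into \eqref{eq:ST} with $m=1$.  By \eqref{eq:moments} the
undifferentiated term $q$ drops out of both sums.  With
$\tau(\xi):=\sum_aac_a/(a+i\xi)=-i\xi\sigma(\xi)$, we obtain
\begin{align*}
 S_{n,1}&=-\jb n^{-1}\sigma(D-n)q_x-\sum_ad_a\cR_{z_a}(\bar qg_{n,a}^2),\\
 T_{n,1}&=-\jb n^{-1}\tau(D-n)q_x-\sum_aad_a\cR_{z_a}(\bar qg_{n,a}^2).
\end{align*}
The two sums over $a$ have $\norm\cdot_{2,R}$ norm
$\lesssim\norm q_\infty\gamma_n^2$.

\emph{Step 3: the upper bound.}
The symbols $\sigma(\cdot-n)$ and $\tau(\cdot-n)$ have $C^1(I_j)$ norm
$\lesssim\jb{j-n}^{-3}$, and $\jb n^{-1}\lesssim\jb j^{-1}\jb{j-n}$.  By
\eqref{eq:multiplier}, the linear terms of Step~2 contribute at most a constant
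times
\[
 \sum_{n,j}\jb{j-n}^{-2}\jb j^{-1}\norm{\square_jq_x}_{2,R}\lesssim K.
\]
For $m\ge2$ we have $|S_{n,m}|+|T_{n,m}|\lesssim2^{-m}\sum_a|g_{n,a}|^2$, so
these components together contribute $O(\gamma_n^2)$ for each $n$.  The upper
bound follows from \eqref{eq:gamma}.

\emph{Step 4: the kinetic term.}
The function $1/\sigma$ is a polynomial.  Applying \eqref{eq:multiplier} with
symbol $1/\sigma(\cdot-n)$ on $I_n$, and then Step~2, we get
\[
 \jb n^{-1}\norm{\square_nq_x}_{2,R}
 \lesssim\jb n^{-1}\norm{\sigma(D-n)q_x}_{2,R}
 \lesssim\norm{S_n}_{2,R}+\norm q_\infty\gamma_n^2.
\]
Summation in $n$ gives $K\lesssim\cL+\norm q_\infty\cN$.

\emph{Step 5: the potential term.}
For $n=0$ we have $z_a=a$ and $d_a=ac_a$.  Since
$\sum_ac_a/a=\sigma(0)=\frac14$,
\[
 S_{0,2}-\frac{q^2}4=\sum_a\frac{c_a}a\,(ag_{0,a}-q)(ag_{0,a}+q).
\]
Here $|ag_{0,a}+q|\lesssim\norm q_\infty$.  By \eqref{eq:expansion},
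\eqref{eq:multiplier} and \eqref{eq:gamma},
\[
 \norm{ag_{0,a}-q}_{2,R}\lesssim\norm{\cR_aq_x}_{2,R}+\gamma_0^2
 \lesssim K+\gamma_0^2\lesssim\cN.
\]
Hence $\norm q_{4,R}^2=\norm{q^2}_{2,R}\lesssim\cL+\norm q_\infty\cN$.

Steps 4 and 5 give $\cN\lesssim\cL+\delta^{1/2}\cN$.  As $\cN$ is finite, the
last term is absorbed when $\delta$ is small.
\end{proof}

\section{Continuation of the mild solution}\label{sec:endpoint}

The conservation law and the equivalence just proved give a linear integral
inequality for $\cN_R$.  It keeps small energy small for a time equal to the
length of the window.

\begin{proposition}[Propagation of small energy]\label{prop:propagation}
There is $\varepsilon>0$ with the following property.  If $R\ge1$ and $q_0$ is
smooth with $\cN_R(q_0)<\varepsilon$, then the solution exists on $[-R,R]$ and
satisfies $\norm{q(t)}_M\lesssim1$ there.
\end{proposition}

\begin{proof}
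By the symmetry $q\mapsto\bar q(-t)$ it suffices to treat $t\ge0$.  The solution
is smooth by Proposition~\ref{prop:local}.  Suppose that it exists and satisfies
$\cN_R(q(t))\le\delta$ on $[0,t_1]$, where $t_1\le R$.  Fix $n\in\Z$ and
$y\in\R$, and put
\[
 B(t)=\int_\R w_R(x-y-2nt)\,|S_n(t,x)|^2\dd x.
\]
Test \eqref{eq:law} against this moving window.  This is legitimate because
$|S_n|^2$ and $J_n$ are bounded and continuous, while $w_R$ and $w_R'$ decay
exponentially.  We find $B'(t)=\int w_R'(x-y-2nt)J_n(t,x)\dd x$.  By
$|w_R'|\le w_R/R$ and Cauchy--Schwarz,
\[
 |B'(t)|\le\frac2R\,B(t)^{1/2}
 \bigl(\norm{S_n(t)}_{2,R}+\norm{T_n(t)}_{2,R}\bigr).
\]
Integrate the resulting bound for the derivative of $(B+\eta)^{1/2}$, let
$\eta\downarrow0$, and only then take the supremum over $y$.  This gives
\[
 \norm{S_n(t)}_{2,R}\le\norm{S_n(0)}_{2,R}
 +\frac1R\int_0^t\bigl(\norm{S_n(s)}_{2,R}+\norm{T_n(s)}_{2,R}\bigr)\dd s.
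\]
The integrand is measurable, since each norm is a supremum of continuous
functions of $s$.  Sum over $n$ and apply Proposition~\ref{prop:coercivity}.
For a constant $C\ge1$ independent of $R$ and $q$,
\[
 \cN_R(q(t))\le C\cN_R(q_0)+\frac CR\int_0^t\cN_R(q(s))\dd s,
 \qquad0\le t\le t_1.
\]
Since $t_1\le R$, Gronwall's inequality yields
$\cN_R(q(t))\le Ce^C\cN_R(q_0)$ on $[0,t_1]$.

Take $\varepsilon=\delta/(2Ce^C)$.  Then the bound $\cN_R\le\delta$ on
$[0,t_1]$ improves to $\cN_R\le\delta/2$.  The function $\cN_R(q(t))$ is
continuous and starts below $\delta/2$, so it is at most $\delta$ at every
$t\in[0,R]$ in the lifespan.  Lemma~\ref{lem:control} gives
$\norm{q(t)}_M\lesssim1$ at these times, and Proposition~\ref{prop:local}(i)
shows that the lifespan contains $[0,R]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q_0\in M$.  We may assume $T\ge1$.  By Lemma~\ref{lem:scaling}, there is
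$\lambda\in(0,1]$ such that, with $R=T/\lambda^2$,
\[
 \Gamma_\lambda q_0\in\Omega:=\{p_0\in M:\cN_R(p_0)<\varepsilon\}.
\]
The set $\Omega$ is open in $M$, so its smooth elements are dense in it.  By
Proposition~\ref{prop:propagation}, their solutions exist on $[-R,R]$ and share
a bound in $M$.  By Proposition~\ref{prop:local}(ii), the solution map is
Lipschitz from the smooth elements of $\Omega$ to $C([-R,R];M)$.  It therefore
extends to a Lipschitz map $p_0\mapsto p$ on all of $\Omega$.  Each $p$ is a
mild solution, because \eqref{eq:duhamel} passes to limits in $C([-R,R];M)$.

Now undo the scaling.  The set $\Gamma_\lambda^{-1}\Omega$ is an open
neighborhood of $q_0$.  For $\tilde q_0$ in this set, let $p$ be the solution
with datum $\Gamma_\lambda\tilde q_0$.  Then
\[
 \tilde q(t)=\Gamma_\lambda^{-1}p(t/\lambda^2),\qquad|t|\le\lambda^2R=T,
\]
is a mild solution with datum $\tilde q_0$, and $\tilde q_0\mapsto\tilde q$ is
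Lipschitz from $\Gamma_\lambda^{-1}\Omega$ to $C([-T,T];M)$.  Since $T$ is
arbitrary and mild solutions are unique by Proposition~\ref{prop:local}, the
theorem follows.
\end{proof}

\end{document}
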